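\documentclass[prd,aps,nofootinbib]{revtex4-1}
\usepackage{mathtools}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\plk}{\mathfrak{h}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Unitarity and the probability of creation from nothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vilenkin's wave function carries probability out of $a=0$, and no self-adjoint boundary condition can supply it. Unimodular treatments have therefore replaced it with a signature-changing theory, or read it as a resonance with complex $\Lambda$. We show that neither step is needed. For closed de Sitter minisuperspace we find all unitary theories in which the Wheeler-DeWitt equation holds for $a>0$, leaving the physics of the ``nothing'' arbitrary. When the nothing supplies an absolutely continuous spectrum, these theories contain normalizable packets made only of Vilenkin's Airy functions with real $\Lambda$, and we compute their Born probability of nucleation exactly. In every one of the theories this probability obeys the same sum rule, whose constant is optimal. It follows that the tunneling exponent is the smallest one compatible with unitarity. A second optimal inequality limits the rate of creation from any initial state without a Universe. We work with the clock conjugate to $1/\Lambda$, and then extend the results to four-volume time, where the known resonance width turns out to bound the creation rate in all theories.
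\end{abstract}

\maketitle

\section{Introduction}

Whether the Universe can be created by a unitary process is an old question, and the tunneling proposal~\cite{Vil88,Vil94} poses it sharply. Its wave function has an outgoing wave and no incoming one, so it carries a steady flux away from $a=0$. One may accept this and treat unitarity as a semiclassical notion~\cite{Vil89}. One may also ask what an exactly unitary theory must look like if it is to contain that wave function, and what it can then predict. This paper answers the second question for de Sitter minisuperspace.

Unimodular gravity~\cite{HT} makes the question well posed, since $\Lambda$ becomes conjugate to a physical time. Packets of Hartle-Hawking waves~\cite{HH} then have a conserved inner product~\cite{AM}. Alexandre, Isichei and Magueijo~\cite{AIM} found that this product does not extend to the complex connection contour which defines Vilenkin's state. They recovered unitarity by changing the theory, so that a real wave climbs a semi-infinite tower of Euclidean spheres (their ``Sisyphus'' boundary condition). This gives an outgoing wave, but Vilenkin's solution under the barrier is lost, and so is the tunneling suppression. In the metric representation, self-adjointness leads to a one-parameter family of reflecting boundary conditions, all of which mix incoming and outgoing waves~\cite{DLS93,Gielen}. Most recently, Alexander and Howard~\cite{AH} kept such a condition and identified Vilenkin's function with a Gamow mode. That mode is not normalizable, and it exists at a complex $\Lambda$ fixed by the boundary condition. None of these theories has an evolving, normalizable state built from Vilenkin's wave functions alone.

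We keep the equation for $a>0$ intact and allow the nothing to hold probability, a possibility raised in passing by Daughton, Louko and Sorkin~\cite{DLS98}. It is not surprising that some enlargement of the Hilbert space restores unitarity. The point is that all such enlargements can be listed, and that they share quantitative predictions.

After fixing conventions in Section~\ref{missing}, we classify the enlargements in Section~\ref{catalogue}. In Section~\ref{packets} we find their Vilenkin states, the conserved inner product on these states, and the probability $P$ that a Universe is nucleated at a given $\Lambda$. Section~\ref{tower} gives a solvable example, in which the tower of~\cite{AIM} feeds the unmodified Vilenkin wave function. Our central result comes in Section~\ref{price}. Whatever the nothing may be,
\be\label{intro}
\int_0^\infty dE\,\frac{P(E)}{2\pi\Gamma(E)}\le 1,\qquad
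\Gamma(E)\sim 2E\,e^{-4E/3},\qquad
\frac{4E}{3}=\frac{12V_ck^{3/2}}{l_P^2\Lambda},
\ee
where $\Gamma$ is known in closed form and the constant 1 cannot be lowered. Thus unitarity imposes Vilenkin's exponent as a bound. Section~\ref{speed} gives a time-dependent counterpart, and Section~\ref{clock} treats the four-volume clock of~\cite{Gielen,AH}.

The tools are borrowed. The Hamiltonians we arrive at are of Friedrichs-Lee type~\cite{Friedrichs,Lee}. Self-adjoint extensions in a larger space go back to Naimark and Krein (see~\cite{AG}), and their scattering theory is developed in~\cite{BMN}. Inequality (\ref{intro}) was suggested by the Bode-Fano limit on impedance matching~\cite{Fano}. We use standard properties of Airy functions~\cite{DLMF} and of self-adjoint operators~\cite{RS}, and derive the rest.

\section{The missing probability}\label{missing}

We follow the conventions of~\cite{AIM}. The Universe has curvature $k>0$ and comoving volume $V_c$, and the connection $b$ obeys $[b,a^2]=i\plk$, with $\plk=l_P^2/3V_c$. The time $T$ is conjugate to $\phi=3/\Lambda$. In the connection representation the Schr\"odinger equation is $(\partial_T+\partial_X)\psi=0$, where $X=b^3/3+kb$, and the conserved norm is $\int dX|\psi|^2$. All parameters disappear if we measure $b$ in units of $\sqrt k$ and $X$ in units of $k^{3/2}$, and set
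\be
y=\frac{\sqrt k\,a^2}{\plk},\qquad t=\frac{T}{k^{3/2}},\qquad
E=\frac{k^{3/2}\phi}{\plk}=\frac{9V_ck^{3/2}}{l_P^2\Lambda}.
\ee
The semiclassical regime is $E\gg1$.

We pass to the metric representation with the Fourier kernel $e^{-iby}$, as in~\cite{AM}. Since $dX=(1+b^2)db$, the equation becomes
\be\label{wdw}
i\partial_t(\psi-\psi'')=y\psi ,
\ee
with primes denoting $\partial_y$, and the probability density becomes $|\psi|^2+|\psi'|^2$. Equation (\ref{wdw}) implies
\be
\partial_t\left(|\psi|^2+|\psi'|^2\right)+\partial_yJ=0,\qquad
J=-2\,\mathrm{Re}\left(\psi^*\partial_t\psi'\right).
\ee
In~\cite{AM} the variable $y$ covers the real line. We shall assume (\ref{wdw}) only for $y>0$, and use
\be\label{inner}
\langle\psi_1|\psi_2\rangle=\int_0^\infty dy\left(\psi_1^*\psi_2+\psi_1'^*\psi_2'\right).
\ee
The wave functions of finite norm form the Sobolev space $H^1(0,\infty)$.

Vilenkin's wave function, normalized to 1 at $a=0$, is
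\be\label{vE}
v_E(y)=\frac{(\Ai+i\Bi)(E^{2/3}-E^{-1/3}y)}{(\Ai+i\Bi)(E^{2/3})},\qquad E>0 .
\ee
The product $e^{-iEt}v_E$ solves (\ref{wdw}), and is a purely expanding wave beyond the turning point $y=E$. The Wronskian $\Ai\,\Bi'-\Ai'\,\Bi=1/\pi$ gives its flux:
\be\label{Gamma}
\Gamma(E)\equiv-2E\,\im v_E'(0)
=\frac{2E^{2/3}}{\pi\,(\Ai^2+\Bi^2)(E^{2/3})}
=2E\,e^{-4E/3}\left[1+O(E^{-1})\right].
\ee
This function is smooth, positive and bounded on $E>0$.

It also has a simple form in connection space. Let $V$ be the Vilenkin contour~\cite{CSHHV}, running from $-i\infty$ to $0$ and then to $+\infty$. The integral representations of $\Ai$ and $\Bi$ give $\int_Vdb\,e^{iEX}=\pi E^{-1/3}(\Ai+i\Bi)(E^{2/3})$, and so
\be\label{contour}
\Gamma(E)=2\pi\left|\int_V db\,e^{iEX(b)}\right|^{-2}.
\ee
The integrand is largest at $b=-i$. This accounts for the agreement, noticed in~\cite{AIM}, between Vilenkin's probability and the inverse height of the Chern-Simons state at that point.

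Since $\Gamma>0$, the norm (\ref{inner}) of a packet of the $v_E$ is not constant. A unitary theory must keep the missing probability somewhere.

\section{A catalogue of nothings}\label{catalogue}

\subsection{The door at $a=0$}

Let $e(y)=e^{-y}$. Integration by parts gives $\langle e|\psi\rangle=\psi(0)$, so $e$ is a unit vector. Every wave function therefore splits orthogonally as
\be\label{split}
\psi=c\,e+w,\qquad c=\psi(0),\qquad \|\psi\|^2=|c|^2+\|w\|^2 .
\ee
Here $w$ lies in the space $\cD$ of functions obeying DeWitt's condition $w(0)=0$. This space is the closure of the test functions, by which we mean smooth functions of compact support in $y>0$.

For a test function $\chi$, define $H_D\chi\in\cD$ by requiring $\langle w|H_D\chi\rangle=\int y\,w^*\chi\,dy$ for all $w\in\cD$. The operator $H_D$ is symmetric. Define also
\be
h(y)=\tfrac14\,y(1+y)\,e^{-y}\in\cD,\qquad\text{which obeys}\qquad h-h''=y\,e^{-y}.
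\ee
Multiplying (\ref{wdw}) by $\chi^*$ and integrating, we obtain
\be\label{weak}
i\partial_t\langle\chi|w\rangle=\langle H_D\chi|w\rangle+\langle\chi|h\rangle\,c(t).
\ee
By a solution of (\ref{wdw}) we mean a weakly continuous $\psi(t)$ obeying (\ref{weak}) for all test functions.

For $z\notin[0,\infty)$, the equation $z(v-v'')=yv$ has a single normalizable solution up to a factor:
\be\label{vz}
v_z(y)=\frac{\Ai\left((-z)^{2/3}+(-z)^{-1/3}y\right)}{\Ai\left((-z)^{2/3}\right)} ,
\ee
with principal branches. The denominator does not vanish, since all zeros of $\Ai$ are negative. The identity $\Ai(xe^{-2\pi i/3})=\frac12e^{-i\pi/3}(\Ai+i\Bi)(x)$ shows that $v_{E+i0}$ is Vilenkin's function (\ref{vE}).

An eigenvector of $H_D^\dagger$ with non-real eigenvalue $z$ would be a multiple of $v_z$ vanishing at $y=0$, and hence zero. So $H_D$ is essentially self-adjoint, and we use the same symbol for its closure. Inserting $e^{-izt}v_z$ in (\ref{weak}) gives
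\be\label{res}
v_z=e-(H_D-z)^{-1}h .
\ee
Two integrations by parts give $\int ye^{-y}v_z\,dy=z\int e^{-y}(v_z-v_z'')\,dy=z[1+v_z'(0)]$. Combining this with (\ref{res}), we find
\be\label{Sigma}
\Sigma(z)\equiv\langle h|(H_D-z)^{-1}h\rangle=\int_0^\infty ye^{-y}(e-v_z)\,dy=\tfrac14-z\left[1+v_z'(0)\right].
\ee
By (\ref{vz}), $\Sigma$ extends continuously from the upper half plane to the whole real axis. It is real for $E\le0$, while for $E>0$
\be\label{Sigmaprop}
\im\Sigma(E)=\tfrac12\Gamma(E),\qquad \Sigma(E)=-\frac{5}{32E}+O(E^{-2}).
\ee
The expansion follows from $\Bi'/\Bi=x^{1/2}-\frac14x^{-1}-\frac5{32}x^{-5/2}+O(x^{-4})$.

The spectral measure of $h$ is thus $\Gamma\,dE/2\pi$ on $E>0$. On the subspace generated from $h$ by $H_D$, we may represent $w$ by an amplitude $u\in L^2(0,\infty)$, with $H_D$ acting as $E$ and $h$ represented by
\be
\gamma(E)=\sqrt{\Gamma(E)/2\pi}.
\ee
Any component of $w$ orthogonal to this subspace evolves freely and has constant norm. It vanishes for all the states of interest below, so we omit it. Then $|u|^2dE$ is the probability of finding a Universe with $E$ in the range $dE$, and (\ref{weak}) integrates to
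\be\label{duhamel}
e^{iEt}u(E,t)-e^{iEt_0}u(E,t_0)=-i\gamma(E)\int_{t_0}^tds\,e^{iEs}c(s).
\ee
The nothing acts on the Universe only through the number $c$, and it does so with a strength fixed by Vilenkin's flux.

\subsection{The general completion}

We define a \emph{completion} to be a Hilbert space $\cH$, a self-adjoint Hamiltonian $H$, and a linear map $R$ assigning to each state $\Psi$ its wave function $\psi=R\Psi\in H^1(0,\infty)$. We require that:
\begin{itemize}
\item[(a)] $\|R\Psi\|\le\|\Psi\|$, so the probability in $a\ge0$ does not exceed the total;
\item[(b)] every test function is the wave function of a state of the same norm;
\item[(c)] $Re^{-iHt}\Psi$ solves (\ref{wdw}) in $y>0$ for every $\Psi$.
\end{itemize}
These conditions only say that the usual theory holds away from $a=0$. The Hartle-Hawking theory of~\cite{AM} satisfies them, with $R$ the restriction to $y\ge0$.

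Suppose that $R\Psi=\chi$ with equal norms. Since $1-R^\dagger R\ge0$ has zero expectation value in $\Psi$, we have $\Psi=R^\dagger\chi$. Hence $RR^\dagger=1$ on $\cD$, and $R^\dagger$ embeds $\cD$ isometrically in $\cH$. We may therefore write $\cH=\cD\oplus\cH_\emptyset$. The vector $\eta=R^\dagger e$ has norm at most 1, and it lies in $\cH_\emptyset$ because $\langle R^\dagger\chi|R^\dagger e\rangle=\langle\chi|e\rangle=0$. In (\ref{split}), $w$ is then the projection of $\Psi$ on $\cD$, and $c=\langle\eta|\Psi\rangle$.

For $\Psi$ in the domain of $H$, Eq.~(\ref{weak}) at $t=0$ reads $\langle\chi|H\Psi\rangle=\langle H_D\chi|\Psi\rangle+\langle\chi|h\rangle\langle\eta|\Psi\rangle$. As $H$ is self-adjoint, $\chi$ is in its domain, and
\be\label{Hchi}
H\chi=H_D\chi+\eta\,\langle h|\chi\rangle .
\ee
Let $W=|\eta\rangle\langle h|+|h\rangle\langle\eta|$, which is bounded. Then $H-W$ is a self-adjoint extension of $H_D$. Since $H_D$ is self-adjoint in $\cD$, the resolvent of $H-W$ maps $\cD$ into itself for all non-real $z$. So $H-W$ is block diagonal. The converse of these steps is immediate, and we have shown:

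\medskip\noindent\textbf{Result 1.} \emph{The completions are exactly the theories with $\cH=\cD\oplus\cH_\emptyset$, $\psi=\langle\eta|\Psi\rangle e+w$ and}
\be\label{H}
H=(H_D\oplus H_\emptyset)+|\eta\rangle\langle h|+|h\rangle\langle\eta| ,
\ee
\emph{where $H_\emptyset$ is any self-adjoint operator on any Hilbert space $\cH_\emptyset$, and $\eta\in\cH_\emptyset$ has $\|\eta\|\le1$.}
\medskip

If $\eta=0$ we recover DeWitt's boundary condition and nothing is ever created, so we assume $\eta\ne0$ from now on. The nothing then enters only through
\be
g(z)=\langle\eta|(H_\emptyset-z)^{-1}\eta\rangle,\qquad \rho(E)=\frac1\pi\,\im g(E+i0).
\ee
The boundary values of $g$ are finite for almost every $E$, and $\rho$ is the absolutely continuous spectral density of $\eta$ under $H_\emptyset$.

\section{Vilenkin packets with a conserved norm}\label{packets}

\subsection{Contracting and expanding amplitudes}

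Let $G(z)=\langle\eta|(H-z)^{-1}\eta\rangle$. The two components of $(H-z)\Psi=\eta$ give $\langle h|w\rangle=-G\Sigma$ and $G=g(1+G\Sigma)$, so that
\be\label{G}
G=\frac{g}{1-g\Sigma}.
\ee
In the upper half plane $\im(1/g)<0$, and therefore $|G|\le1/\im\Sigma$. By (\ref{Sigmaprop}), $G$ is bounded near any compact subset of $E>0$.

Write $n_\Psi(E)$ for the absolutely continuous spectral density of a state under $H$. The bound on $G$ shows that the spectral measure of $\eta$ has no singular part on $E>0$, and that $n_\eta=\im G/\pi$ is locally bounded there.

Let $\cH_+$ be the spectral subspace of $H$ with $E>0$, that is, with $\Lambda>0$. Call a state \emph{band-limited} if its spectrum is a compact subset of $E>0$. Such states are dense in $\cH_+$. For them, the spectral theorem and the Cauchy-Schwarz inequality give
\be\label{f}
c(t)=\int dE\,f(E)\,e^{-iEt},\qquad |f|^2\le n_\eta\,n_\Psi .
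\ee
Hence $f$ and $c$ are square integrable. As $\gamma$ is bounded, (\ref{duhamel}) and Plancherel's theorem show that the limits
\be\label{Apm}
\cA_\pm(E)=\lim_{t\to\pm\infty}e^{iEt}u(E,t),\qquad \cA_+-\cA_-=-2\pi i\,\gamma f ,
\ee
exist in $L^2$. Since $\|u\|\le\|\Psi\|$, they exist by continuity for every $\Psi\in\cH_+$. They are the amplitudes for a contracting Universe in the far past and for an expanding one in the far future.

We call $\Psi\in\cH_+$ a \emph{Vilenkin state} if there is no Universe in the far past, meaning that $\|w(t)\|\to0$ as $t\to-\infty$, so that $\cA_-=0$. These states form a closed subspace $\cV$. It is preserved by $e^{-iHt}$ for all $t$, and hence by the spectral projections of $H$.

To justify the name, take a band-limited $\Psi\in\cV$ and let $t_0\to-\infty$ in (\ref{duhamel}). A convergent improper integral equals its Abel limit, so
\be
w(t)=-i\lim_{\epsilon\to0^+}\int_0^\infty ds\,e^{-\epsilon s}e^{-iH_Ds}h\,c(t-s)
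=-\lim_{\epsilon\to0^+}\int dE\,f(E)e^{-iEt}(H_D-E-i\epsilon)^{-1}h .
\ee
We add $c(t)e$ and use (\ref{res}). At fixed $y$ we have $v_{E+i\epsilon}(y)\to v_E(y)$ uniformly on the support of $f$, and therefore
\be\label{packet}
\psi(y,t)=\int dE\,f(E)\,e^{-iEt}\,v_E(y).
\ee
This is a packet of Vilenkin's wave functions with real $\Lambda$. The identity holds exactly, at all times and for all $a\ge0$.

\subsection{The probability of nucleation}

Let $\eta_V$ be the orthogonal projection of $\eta$ on $\cV$, and define
\be\label{Pdef}
P(E)=2\pi\,\Gamma(E)\,n_{\eta_V}(E).
\ee
For a Vilenkin state we may replace $\eta$ by $\eta_V$ in (\ref{f}). Then (\ref{Apm}) gives
\be\label{Pmeaning}
|\cA_+|^2=2\pi\Gamma|f|^2\le P\,n_\Psi .
\ee
Equality holds for the states $\Psi=F(H)\eta_V$, for which $f=Fn_{\eta_V}$ and $n_\Psi=|F|^2n_{\eta_V}$. Any Vilenkin state orthogonal to all of these has $c\equiv0$, hence $w\equiv0$, and plays no role. Thus $P(E)$ is the Born probability that a state starting from nothing with a given $\Lambda$ ends as an expanding Universe. Since $\|\cA_+\|\le\|\Psi\|$ for every $F$, we have $P\le1$.

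To compute $P$, we subtract from $\eta$ the part that comes from a contracting Universe. If $u_0$ is smooth with compact support in $E>0$, then $\|We^{-iH_Dt}u_0\|=\|\eta\|\,|\int\gamma u_0e^{-iEt}dE|$ is integrable in $t$. By Cook's criterion~\cite{RS}, the wave operator
\be
\Omega=\lim_{t\to-\infty}e^{iHt}e^{-iH_Dt}
\ee
exists on $L^2(0,\infty)$. It is an isometry into $\cH_+$ which intertwines $H_D$ and $H$. On $\cH_+$ we have $\Omega^\dagger\Psi=\cA_-$, so $\cV$ is the orthogonal complement in $\cH_+$ of the range of $\Omega$. Consequently $n_{\eta_V}=n_\eta-|\Omega^\dagger\eta|^2$.

For the initial state $\eta$ we have $u(E,0)=0$ and $c(s)=\langle\eta|e^{-iHs}\eta\rangle$. Taking the weak Abel limit of (\ref{duhamel}) with $t_0=0$ and $t\to-\infty$, and using the local bound on $G$, we get
\be
\Omega^\dagger\eta=\lim_{\epsilon\to0^+}i\gamma\int_{-\infty}^0ds\,e^{iEs+\epsilon s}c(s)=-\gamma\,G(E+i0)^* .
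\ee
By (\ref{G}), $\im G=\im g/|1-g\Sigma|^2+\frac12\Gamma|G|^2$. The last term cancels in $n_{\eta_V}=\im G/\pi-\gamma^2|G|^2$, and we arrive at:

\medskip\noindent\textbf{Result 2.} \emph{In any completion, the band-limited Vilenkin states have wave functions (\ref{packet}). For almost every $E>0$ the nucleation probability is}
\be\label{P}
P(E)=\frac{2\pi\,\Gamma(E)\,\rho(E)}{|1-g(E+i0)\,\Sigma(E)|^2}.
\ee
\emph{On the states $F(H)\eta_V$, the conserved, positive inner product of $\cH$ takes the form}
\be\label{innerV}
\langle\Psi_1|\Psi_2\rangle=\int_{P>0}dE\,\frac{2\pi\Gamma(E)}{P(E)}\,f_1^*(E)f_2(E).
\ee
\medskip

In particular, $P>0$ precisely where $\rho>0$. Boundary conditions with a finite-dimensional $\cH_\emptyset$ give $P=0$, as does any $H_\emptyset$ with discrete spectrum. The Hartle-Hawking theory also has $P=0$, because its Hamiltonian $-i\partial_X$ has simple spectrum and the range of $\Omega$ fills $\cH_+$. This explains why those theories have no Vilenkin packets. It also shows that the infinite reservoir introduced in~\cite{AIM} cannot be avoided.

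\section{A new job for Sisyphus}\label{tower}

In~\cite{AIM} the Euclidean spheres are laid end to end along the Chern-Simons variable $X$, and the Hamiltonian is $-i\partial_X$. Let us extend this tower in both directions and use it as the nothing:
\be\label{model}
\cH_\emptyset=L^2(\mathbb R,dX),\qquad H_\emptyset=-i\partial_X,\qquad
\eta(X)=\sqrt{2\kappa}\,\Theta(X)\,e^{-\kappa X+iE_1X},
\ee
with $\kappa>0$ and $E_1$ real. Then $\|\eta\|=1$ and $g=1/(E_1-i\kappa-z)$. Equation (\ref{P}) gives
\be\label{Pmodel}
P(E)=\frac{2\kappa\,\Gamma(E)}{|E-E_1+i\kappa+\Sigma(E)|^2}\sim\frac{4\kappa}{E}\,e^{-4E/3}.
\ee
This is positive and continuous for all $E>0$. By (\ref{innerV}), \emph{every} packet (\ref{packet}) with $f$ bounded and of compact support in $E>0$ is then the wave function of a normalizable state which evolves unitarily.

We can check (\ref{Pmodel}) by counting flux. Consider a stationary solution with $\psi=fv_E$, whose tower component $\xi$ is the unit wave $e^{iEX}$ for $X<0$. Its equation is $(-i\partial_X-E)\xi=f\Sigma\,\eta$. Taking the overlap with $\eta$ and using $\langle\eta|\xi\rangle=f$, we find
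\be
i\sqrt{2\kappa}\,\xi(0)=(E-E_1+i\kappa+\Sigma)f .
\ee
The outgoing flux $\Gamma|f|^2$ is indeed (\ref{Pmodel}).

For $E_1=1/4$, Eq.~(\ref{Sigma}) turns this relation into a local matching condition at $a=0$, namely $\sqrt{2\kappa}\,\xi|_{X=0}=(\kappa\psi-\partial_t\psi')|_{y=0}$. The probability is then
\be
P=\frac{4\kappa x/\pi}{\left[\kappa\Ai(x)+x\Bi'(x)\right]^2+\left[\kappa\Bi(x)-x\Ai'(x)\right]^2},\qquad x=E^{2/3}.
\ee
A wave climbs the semi-infinite tower, as in~\cite{AIM}, and reaches $a=0$. A fraction $P$ of it tunnels out through Vilenkin's wave function. The remainder carries on into $X>0$.

The suppression in (\ref{Pmodel}) is not a pointwise law. For any $E_0>0$, the choice $\kappa=\Gamma(E_0)/2$ and $E_1=E_0+\mathrm{Re}\,\Sigma(E_0)$ gives $P(E_0)=1$. One might therefore suspect that a cleverly designed nothing could remove the tunneling factor altogether.

\section{The price of unitarity}\label{price}

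It cannot. By (\ref{Pdef}), $P/2\pi\Gamma$ is the spectral density of $\eta_V$, and $\eta_V$ is a projection of a vector of norm at most 1. Integrating,
\be\label{sum}
\int_0^\infty dE\,\frac{P(E)}{2\pi\Gamma(E)}=\|\eta_V\|^2\le1 .
\ee
With (\ref{contour}), this can be written entirely in terms of the Chern-Simons state on the Vilenkin contour:
\be\label{sumV}
\int_0^\infty dE\,P(E)\left|\int_V\frac{db}{2\pi}\,e^{iEX(b)}\right|^2\le1 .
\ee
The contour does enter the probabilities, therefore, although not as the domain of a probability density.

The constant cannot be improved. For the model (\ref{model}), the integral in (\ref{sum}) is
\be
\frac{\kappa}{\pi}\int_{-E_1}^\infty\frac{ds}{|s+i\kappa+\Sigma(E_1+s)|^2}.
\ee
As $E_1\to\infty$ the integrand tends to $1/(s^2+\kappa^2)$, by (\ref{Sigmaprop}). Fatou's lemma and (\ref{sum}) then show that the expression tends to 1.

There is also a converse. Let $r(E)$ be positive, Lipschitz and integrable for large $E$. Choose a Lipschitz function $\rho\ge0$ on the real line, with $\int\rho\le1$, which equals $r$ for large $E$. Take $H_\emptyset$ to be multiplication by $E$ on $L^2(\mathbb R)$, and $\eta=\sqrt\rho$. Splitting the principal value integral at unit distance from $E$ gives
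\be
|g(E+i0)|\le\pi\sup\rho+2\,\mathrm{Lip}(\rho)+1,
\ee
where $\mathrm{Lip}(\rho)$ is the Lipschitz constant. Since $\Sigma\to0$, Eq.~(\ref{P}) yields $P\sim2\pi\Gamma r$. We collect these facts:

\medskip\noindent\textbf{Result 3.} \emph{Every completion obeys (\ref{sum}), and the constant 1 is optimal. If $r$ is positive and Lipschitz for large $E$, a completion with $P\sim2\pi\Gamma r$ as $E\to\infty$ exists if and only if $r$ is integrable at infinity. In particular, for $C>0$, the behavior}
\be\label{law}
P\sim C\,E^{-\alpha}e^{-\beta E}
\ee
\emph{occurs in some completion if and only if $\beta>4/3$, or $\beta=4/3$ and $\alpha>0$.}
\medskip

The borderline $\beta=4/3$ is Vilenkin's exponent. No regularity of $P$ is needed to see the suppression. Writing $\bar\Gamma(E_0)=\sup_{E\ge E_0}\Gamma(E)$, we have in every completion
\be\label{band}
\int_{E_0}^\infty P\,dE\le2\pi\bar\Gamma(E_0)\sim4\pi E_0\,e^{-4E_0/3}.
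\ee
So $P$ can be of order one only on an exponentially small set of values of $\Lambda$. By (\ref{Pmeaning}), a Vilenkin state supported in $E\ge E_0$ with $n_\Psi\le n$ creates a Universe with probability at most $2\pi n\bar\Gamma(E_0)$. The original Sisyphus theory has $P\equiv1$, and we see that this is possible only because it changes the equation under the barrier.

\section{A speed limit for creation}\label{speed}

So far the state has come from the infinite past. One may prefer to prepare it at $t=0$ with no Universe present, that is, with $w(0)=0$. This includes decaying states, which can create a Universe with probability close to one if we wait long enough.

We now assume only that $\psi$ solves (\ref{wdw}) for $t\ge0$, with $w(0)=0$ and $\|\psi(t)\|\le1$. This covers all completions, and also any time-dependent or non-unitary physics at $a=0$ for which the probability in $a\ge0$ stays at most 1. The Laplace transform of (\ref{weak}), combined with (\ref{res}), gives
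\be
\int_0^\infty dt\,e^{izt}\psi(y,t)=v_z(y)\int_0^\infty dt\,e^{izt}c(t),\qquad \im z>0 .
\ee
The initial condition thus selects Vilenkin's solution by itself, as in the Green's function description of the tunneling proposal~\cite{Vil94,VY}.

Equation (\ref{duhamel}) now reads
\be\label{I}
u(E,t)=-i\gamma(E)\,e^{-iEt}I(E,t),\qquad I(E,t)=\int_0^tds\,e^{iEs}c(s).
\ee
By Plancherel's theorem $\int_{\mathbb R}|I|^2dE=2\pi\int_0^t|c|^2ds$, and $|c|\le1$ by (\ref{split}). Hence
\be\label{limit}
\int_0^\infty dE\,\frac{|u(E,t)|^2}{\Gamma(E)}=\frac1{2\pi}\int_0^\infty|I|^2dE\le t .
\ee

To see that this is optimal, take $\cH_\emptyset=\mathbb C$, $\eta=1$ and $H_\emptyset=E_1>0$, with initial state $\eta$. Then $i\dot c=E_1c+\langle h|w\rangle$. Since $\|h\|^2=5/32<1$, the derivative of $e^{iE_1s}c(s)$ is bounded by 1. Integrating by parts in (\ref{I}), we have for $s\le t$
\be
|I(E,s)|\le\min\left(t,\frac{2+t}{|E-E_1|}\right).
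\ee
Let $E_1\to\infty$ at fixed $t$. Dominated convergence gives $\|w(s)\|^2=\int\gamma^2|I|^2dE\to0$ uniformly in $s\le t$, so $|c|^2=1-\|w\|^2\to1$. The part of the Plancherel integral with $E<0$ is at most $(2+t)^2/E_1$. The left side of (\ref{limit}) therefore tends to $t$.

\medskip\noindent\textbf{Result 4.} \emph{Any solution with $w(0)=0$ and $\|\psi(t)\|\le1$ obeys (\ref{limit}), and for each $t$ the right side is optimal even among completions. In particular, the probability $p$ of finding a Universe with $E\ge E_0$ at time $t$ satisfies}
\be
p\le t\,\bar\Gamma(E_0)\sim\frac{2\phi_0T}{\plk}\,\exp\left[-\frac{12V_ck^{3/2}}{l_P^2\Lambda_0}\right],
\ee
\emph{where $\phi_0=3/\Lambda_0$ corresponds to $E_0$.}
\medskip

Vilenkin's flux is thus the largest rate at which a Universe with a given $\Lambda$ can be created.

\section{Does the clock matter?}\label{clock}

References~\cite{Gielen,AH} use four-volume time, which is conjugate to $\Lambda$. With $\lambda=1/E$, and $\tau$ the dimensionless time of~\cite{AH}, their theory is
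\be\label{fourvol}
i\partial_\tau\psi=-L\psi,\qquad L=y^{-1}(1-\partial_y^2),\qquad (\psi_1,\psi_2)=\int_0^\infty y\,\psi_1^*\psi_2\,dy .
\ee
The inner product is different, so the previous results do not apply automatically. A completion is now a self-adjoint operator $\tilde L$, on a space containing $L^2(y\,dy)$, which agrees with $L$ on test functions. We show that its inverse again has the form (\ref{H}).

A function orthogonal to $L\chi$ for all test functions $\chi$ solves $\psi''=\psi$. The closure $\hat\cD$ of the functions $L\chi$ is therefore the orthogonal complement of the unit vector $\hat e=2e^{-y}$, and we write $\psi=c\,\hat e+w$ with $w\in\hat\cD$. The function $\hat h=2h-\frac54e^{-y}$ lies in $\hat\cD$ and solves $L\hat h=\hat e$, so $(\hat e,\chi)=(\hat h,L\chi)$. Define $\hat H_DL\chi$ to be the projection of $\chi$ on $\hat\cD$:
\be\label{hatH}
\chi=\hat H_DL\chi+\hat e\,(\hat h,L\chi).
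\ee

The operator $\hat H_D$ is symmetric and has dense range in $\hat\cD$. An eigenvector of its adjoint with non-real eigenvalue $z$ would be a multiple of $v_z$ orthogonal to $\hat e$. But $(\hat e,v_z)=2z[1+v_z'(0)]=\frac12-2\Sigma(z)$, which is nonzero. So $\hat H_D$ is essentially self-adjoint. As in (\ref{res}), we have $v_z/(\hat e,v_z)=\hat e-(\hat H_D-z)^{-1}\hat h$.

Integrating by parts, with $\hat h(0)=-5/4$ and $\hat h'(0)=7/4$, gives $(\hat h,v_z)=z[(\hat e,v_z)-\frac54v_z'(0)-\frac74]$. Hence
\be
\hat\Sigma(z)\equiv(\hat h,(\hat H_D-z)^{-1}\hat h)=-\frac{(\hat h,v_z)}{(\hat e,v_z)}=\frac58-z+\frac{1}{4[1+v_z'(0)]}.
\ee
The last denominator has a nonzero imaginary part on $E>0$, is nonzero on $E<0$ because $(\hat e,v_E)>0$ there, and diverges at $z=0$. So $\hat\Sigma$ is continuous up to the real axis and is real for $E\le0$. By (\ref{Sigmaprop}) it vanishes as $E\to+\infty$. We write its imaginary part as
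\be\label{Gamma4}
2\,\im\hat\Sigma(E)=E^2\,\Gamma_4(E),\qquad
\Gamma_4(E)=\frac{\Gamma(E)}{4E^3\,|1+v_E'(0)|^2}\sim8\,e^{-4E/3}.
\ee
The function $E^2\Gamma_4$ is smooth, positive and bounded on $E>0$.

Now let $H=\tilde L^{-1}$ on the orthogonal complement of the kernel of $\tilde L$. This space contains $\hat\cD$. Let $\eta$ be the projection of $\hat e$ on it. Then (\ref{hatH}) gives $HL\chi=\hat H_DL\chi+\eta\,(\hat h,L\chi)$, which is the analogue of (\ref{Hchi}). The arguments leading to (\ref{H}), (\ref{packet}), (\ref{P}) and (\ref{sum}) therefore apply, with $\Sigma$, $\Gamma$ and $v_E$ replaced by $\hat\Sigma$, $E^2\Gamma_4$ and $v_E/(\hat e,v_E)$.

The generator of $\tau$ is $-1/H$ rather than $H$, but this does not affect $\cV$ or $P$. By the Birman-Kato invariance principle~\cite{RS,Yafaev}, the wave operators of a trace-class perturbation over a spectral interval exist and are complete, and they are unchanged when both operators are replaced by the same smooth function with positive derivative on that interval. Since $dE=E^2|d\lambda|$, the sum rule becomes
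\be\label{sum4}
\int_0^\infty d\lambda\,\frac{P}{2\pi\Gamma_4}\le1 .
\ee

The tower (\ref{model}) is still available, with $\hat e$ identified with $\eta$. We only need to check that the resulting $H$ can be inverted. Since $|G|\le1/\kappa$, every eigenvector of $H$ is orthogonal to $\eta$. A null vector would then obey $\hat H_Dw=0$, so $w=0$, and then $\partial_X\xi=0$, so $\xi=0$. Thus $\tilde L=H^{-1}$ is a completion, and (\ref{Pmodel}) becomes
\be\label{pure}
P\sim16\kappa\,\exp\left[-\frac{12V_ck^{3/2}}{l_P^2\Lambda}\right].
\ee
The limit $E_1\to\infty$ shows, as before, that (\ref{sum4}) is optimal.

Finally we derive the speed limit. Let $u$ represent $w$ in the spectral representation of $\hat H_D$, where $\hat h$ becomes $\hat\gamma=E\sqrt{\Gamma_4/2\pi}$. Testing (\ref{fourvol}) against (\ref{hatH}) gives $i\partial_\tau(Eu+\hat\gamma c)=-u$. For $w(0)=0$ the solution is
\be
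u(E,\tau)=\lambda\hat\gamma\left[e^{i\lambda\tau}c(0)-c(\tau)\right]-i\lambda^2\hat\gamma\int_0^\tau ds\,e^{i\lambda(\tau-s)}c(s).
\ee
We take the norm over $E\ge E_0$, use $|c|\le1$, and apply Plancherel's theorem in $\lambda$ to the last term. The probability $p$ of finding a Universe with $E\ge E_0$ then obeys
\be\label{limit4}
\sqrt p\le\left(\tau\sup_{E\ge E_0}\Gamma_4\right)^{1/2}+2\left(\int_{E_0}^\infty\frac{\Gamma_4\,dE}{2\pi}\right)^{1/2}
\sim\left(\sqrt{8\tau}+\sqrt{12/\pi}\right)e^{-2E_0/3}.
\ee

\medskip\noindent\textbf{Result 5.} \emph{In four-volume time there are completions with normalizable Vilenkin packets for all $\Lambda>0$ and with nucleation probability (\ref{pure}). Every completion obeys the optimal sum rule (\ref{sum4}), and every normalized state with $w(0)=0$ obeys (\ref{limit4}).}
\medskip

The clock therefore changes the prefactors but not the exponent. There is also an independent check on (\ref{Gamma4}). For a Robin boundary condition, Alexander and Howard~\cite{AH} found a narrow resonance with amplitude decay rate $4e^{-4E/3}$, that is, with probability decay rate $8e^{-4E/3}$. This is the leading term of $\Gamma_4$. Equation (\ref{limit4}) shows that, for $\tau\gg1$ and to leading order in $1/E_0$, no theory of the nothing can create Universes faster than their resonance does.

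\section{Conclusions}

We have found all unitary completions of the unimodular Wheeler-DeWitt equation for closed de Sitter minisuperspace. Each is specified by a Hamiltonian for the nothing and by one vector which couples it to $a=0$. When that vector has an absolutely continuous spectral component at $\Lambda>0$, the theory contains exact Vilenkin packets with a positive conserved norm. The obstruction found in~\cite{AIM} is real if all the probability must lie on the connection contour, and so is that of~\cite{Gielen,AH} if it must lie in $a>0$. Both disappear once the nothing may hold probability, with no change of signature in $a>0$ and no complex $\Lambda$.

The freedom in the nothing is large, but it is limited by (\ref{sum}) and (\ref{limit}). Both inequalities have the same origin. Vilenkin's wave function is exponentially larger at $a=0$ than in the classical region, while the amplitude of a normalized state at $a=0$ cannot exceed 1. The tunneling exponent, usually obtained from a Klein-Gordon current or a saddle point, is in this way an optimal bound on Born probabilities.

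We end with the limits of the analysis and its relation to other work. The function $P$ is a probability at given $\Lambda$, and we have not derived a prior for $\Lambda$ or a microscopic model of the nothing. We have used the operator ordering that gives Airy functions, as do~\cite{AIM,Gielen,AH}. Lorentzian path integrals also lead to the tunneling weight~\cite{FLT1,VY}, by a choice of contour and saddle which our argument does not need. On the other hand, we have included neither matter nor inhomogeneities, so our results do not settle the dispute over the stability of perturbations~\cite{FLT2,VY}. Excited matter lowers the barrier, and the bounds would have to be rederived in its presence.

\end{document}
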